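\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{fik}{Theorem (Fisher--Italiano--Kielak)}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\title[Optimal coefficients for virtual fibring]{Virtual fibring of Poincar\'e-duality groups: optimal coefficients and integral counterexamples}
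\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fisher, Italiano and Kielak proved that a RFRS Poincar\'e-duality group whose $L^2$-Betti numbers vanish in every characteristic virtually fibres, with a fibre that satisfies Poincar\'e duality over every field. We determine exactly which commutative rings can replace the fields in this conclusion. They are the rings $R$ in which the chain $pR\supseteq p^2R\supseteq\cdots$ stabilises for every prime $p$. In particular the integral statement is false. We construct closed aspherical counterexamples in every odd dimension $n\ge 9$, which disproves two conjectures from Kielak's ICM 2026 survey.
\end{abstract}

\maketitle

\section{Introduction}

Coefficient rings are commutative and non-zero, and an unspecified coefficient ring is $\Z$. A group is \emph{virtually $\FP(R)$-fibred} if some finite-index subgroup maps onto $\Z$ with kernel of type $\FP(R)$. If the group is an orientable $\PD^n$-group, such a kernel is automatically an orientable $\PD^{n-1}_R$-group \cite[Theorem 5.6]{FIK}.

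For a RFRS group $G$ and a field $\F$, let $\mathcal D_{\F G}$ be the Hughes-free division ring of \cite{JZ}, and put $b_i^{(2)}(G;\F)=\dim \HH_i(G;\mathcal D_{\F G})$. We call $G$ \emph{$L^2$-acyclic over all fields} if all these numbers vanish.

\subsection*{Previous results}
Following work of Agol \cite{Agol}, Kielak \cite{K20}, Jaikin-Zapirain \cite{JZ} and Fisher \cite{Fisher}, the best known fibring theorem for Poincar\'e-duality groups of arbitrary dimension is the main theorem of \cite{FIK}.

\begin{fik}
A RFRS orientable $\PD^n$-group, $n>0$, is $L^2$-acyclic over all fields if and only if some finite-index subgroup maps onto $\Z$ with a kernel that is an orientable $\PD^{n-1}_\F$-group for every field $\F$.
\end{fik}

In dimensions three and four, the same paper obtains a fibre that satisfies duality over $\Z$. Kielak \cite{ICM} made the following two conjectures.
\begin{itemize}
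\item[(C1)] A RFRS $\PD^n$-group is virtually $K\rtimes\Z$ with $K$ a $\PD^{n-1}$-group if and only if it is $L^2$-acyclic over all fields.
\item[(C2)] A closed aspherical manifold with RFRS fundamental group virtually fibres over the circle if and only if that group is $L^2$-acyclic over all fields.
\end{itemize}
The odd-dimensional non-fibring manifolds of Avramidi, Okun and Schreve \cite{AOS} are consistent with these conjectures, because their obstruction is non-zero mod $p$ homology growth. L\"uck \cite{Lueck} has announced joint work giving aspherical manifolds with vanishing $L^2$-Betti numbers and residually torsion-free nilpotent fundamental group that do not virtually fibre. That announcement makes no claim about positive characteristic or about kernels of type $\FP$.

\subsection*{New results}
Call a prime $p$ \emph{mixed} for $R$ if $p^jR\ne p^{j+1}R$ for all $j\ge0$. Fields, Artinian rings, $\Q$-algebras and rings of positive characteristic have no mixed primes. Every prime is mixed for $\Z$, and $p$ is mixed for $\Z_{(p)}$ and for the $p$-adic integers.

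\begin{thmx}\label{A}
Let $G$ be a RFRS orientable $\PD^n$-group that is $L^2$-acyclic over all fields. There are a finite-index subgroup $G_0$ and an epimorphism $\phi\colon G_0\to\Z$ whose kernel is an orientable $\PD^{n-1}_R$-group simultaneously for all rings $R$ without mixed primes.
\end{thmx}

Theorem \ref{A} is a short deduction from \cite{FIK}. The main work of this paper is to show that no other ring can be added, even if $G_0$ and $\phi$ may depend on the ring.

\begin{thmx}\label{B}
In each of the following cases there is a closed orientable aspherical smooth $n$-manifold whose fundamental group $\Gamma$ is RFRS, is $L^2$-acyclic over all fields, and has the stated property.
\begin{enumerate}
\item[(I)] Given distinct primes $p,q$ and odd $n\ge9$: the group $\Gamma$ is not virtually $\FP(R)$-fibred for any ring $R$ for which both $p$ and $q$ are mixed.
\item[(II)] Given a prime $p$ and odd $n\ge11$: the group $\Gamma$ is not virtually $\FP(R)$-fibred for any ring $R$ for which $p$ is mixed.
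\end{enumerate}
\end{thmx}

\begin{corx}\label{C}
For a ring $R$ the following are equivalent.
\begin{enumerate}
\item Every RFRS orientable Poincar\'e-duality group that is $L^2$-acyclic over all fields virtually maps onto $\Z$ with kernel a Poincar\'e-duality group over $R$.
\item $R$ has no mixed prime.
\end{enumerate}
Moreover, \textup{(C1)} and \textup{(C2)} are false in every odd dimension $n\ge9$.
\end{corx}

The equivalence follows from Theorems \ref{A} and \ref{B}(II). The last sentence follows from Theorem \ref{B}(I) with $R=\Z$, since a closed aspherical fibre has fundamental group of type $\FP$. We do not decide the conjectures in dimensions $5$ and $7$, or in even dimensions greater than four.

\subsection*{Method}
For each prime $p$ we build an aspherical $5$-manifold with two cohomology classes. One class, $\gamma$, has kernel of type $\FP$. The other, $\beta$, has kernel of type $\FP(\Z[1/p])$, but in every finite cover it selects a coefficient of a torsion polynomial that is divisible by $p$. The $9$-dimensional example is the fibre product over $\Z$ of two such groups, for different primes, along their classes $\beta$. A virtual character of the fibre product extends to a line of virtual characters of the direct product. We show that every such line meets a valuation-theoretic obstruction to fibring.

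We use Bestvina--Brady Morse theory \cite{BB}, with height functions obtained from colourings and states as in Jankiewicz--Norin--Wise \cite{JNW}. The use of valuations and homology jump loci to obstruct finiteness properties goes back to Bieri--Groves \cite{BG}, Delzant \cite{Del} and Papadima--Suciu \cite{PS}.

\section{Quoted results and the proof of Theorem \ref{A}}

For a field $k$ and a character $\rho\colon H\to k^\times$, we write $\HH_*(H;k_\rho)$ for homology with coefficients twisted by $\rho$. The Novikov ring of $\chi\colon G\to\R$ is denoted $\widehat{RG}^\chi$. We use the following results.

\begin{itemize}
\item[(N)] Let $G$ be of type $\FP$ and let $G/K$ be free abelian. Then $K$ is of type $\FP(R)$ if and only if $\HH_*(G;\widehat{RG}^\chi)=0$ for every non-zero $\chi\colon G\to\R$ that vanishes on $K$. See \cite[Theorem B]{BR} and \cite[Theorems 5.3 and 6.5]{Fisher}. For $R\neq\Z$ we need only the case $G/K\cong\Z$.

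\item[(M)] Let $G$ act freely and cocompactly on a contractible cube complex. Suppose the complex has a Morse function that is equivariant for a non-zero $\phi\colon G\to\Z$. If all ascending and descending links are connected, simply connected, or $R$-acyclic, then $\ker\phi$ is respectively finitely generated, finitely presented, or of type $\FP(R)$ \cite[Theorem 4.1]{BB}.

\item[(U)] For a finitely generated RFRS group $G$, the division ring $\mathcal D_{\F G}$ is universal. That is, the rank of a matrix over $\F G$, computed over $\mathcal D_{\F G}$, is at least its rank under any homomorphism to a division ring \cite[Corollary 1.3]{JZ}. Hence, if $G$ is of type $\FP$ and $\HH_*(G;k_\rho)=0$ for some field $k\supseteq\F$ and some $\rho$, then $b^{(2)}_*(G;\F)=0$.

\item[(F)] Let $M$ be a closed aspherical smooth manifold of dimension at least six with $\mathrm{Wh}(\pi_1M)=0$. An epimorphism $\pi_1M\to\Z$ whose kernel is finitely presented and of type $\FP$ is induced by a smooth fibre bundle $M\to S^1$ \cite{Farrell,Sieb}. The Whitehead group vanishes for torsion-free subgroups of CAT(0) groups \cite{BL}.
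\end{itemize}
The RFRS property passes to subgroups and finite direct products. Finitely generated right-angled Coxeter groups are virtually RFRS \cite[Theorem 2.2]{Agol}.

\begin{proof}[Proof of Theorem \ref{A}]
Take $G_0$ and $\phi$ from the theorem of Fisher, Italiano and Kielak. By (N), the Novikov homology of $\pm\phi$ vanishes over $\Q$ and over every $\F_p$. By \cite[Corollary 3.7]{FIK}, vanishing over $\Q$ implies vanishing over $\Z[1/N]$ for some $N\ge2$. The sequence $0\to\Z/a\to\Z/ab\to\Z/b\to0$ induces a short exact sequence of Novikov modules. By induction, the Novikov homology vanishes over $\Z/a$ for every $a\ge2$. So by (N), $\ker\phi$ is of type $\FP$ over each of the rings $R_j=\Z[1/N]\times\Z/N^j$.

Suppose that $R$ has no mixed prime. Then $N^j=N^{2j}x$ for some $j\ge1$ and $x\in R$. The element $e=N^jx$ is idempotent, $N$ is invertible in $eR$, and $N^j(1-e)=0$. Thus $R$ is an $R_j$-algebra, and $\ker\phi$ is of type $\FP(R)$. It is therefore an orientable $\PD^{n-1}_R$-group by \cite[Theorem 5.6]{FIK}.
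\end{proof}

\section{A five-manifold with two height functions}

Fix a prime $p$ and put $m=p+1$.

\subsection{A flag four-sphere}
Let $\Pi$ be a convex polygon whose corners, in cyclic order, are
\[
c,\ u_0,\ v_0,\ u_1,\ v_1,\ \dots,\ u_m,\ v_m,\ u_{m+1}.
\]
Put $V^+=\{u_0,\dots,u_{m+1}\}$, $V^-=\{c,v_0,\dots,v_m\}$ and $V=V^+\sqcup V^-$. A \emph{dissection} is a subdivision of $\Pi$ into \emph{tiles} by non-crossing diagonals, each of which joins $V^+$ to $V^-$.

Set $n_0=m$, and $n_i=i$ for $1\le i\le m$. For $0\le i\le m$ define quadrilaterals
\[
F_i=(c,u_i,v_i,u_{i+1}),\qquad X_i=(c,u_0,v_i,u_{n_i+1}).
\]
The $F_i$ are the tiles of a dissection $\cF$. Let $\cX_i$ be the dissection along those sides of $X_i$ that are diagonals of $\Pi$.

For a dissection $\cP$, let $D(\cP)$ be its barycentric subdivision. This is a flag disc, and its boundary $C$, the subdivided boundary of $\Pi$, is a full subcomplex. Its vertices are the corners, the \emph{midpoints} of sides and diagonals, and the \emph{centres} of tiles. The link of the centre of a tile $P$ is a cycle $C_P$.

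We regard the discs $D(\cF),D(\cX_0),\dots,D(\cX_m)$ as meeting only in $C$. Take a second, disjoint copy of all these objects, marked with primes, and define
\begin{equation}\label{T}
T=\bigcup_{i=0}^m \bigl(C_{F_i}*D'(\cX_i)\bigr)\ \cup\ \bigcup_{j=0}^m \bigl(D(\cX_j)*C'_{F_j}\bigr).
\end{equation}

\begin{lem}
$T$ is a flag PL $4$-sphere.
\end{lem}

\begin{proof}
Suppose that a vertex $w$ of a flag PL sphere has link $L*Z$, where $Z$ is a cycle. Let $D$ be a flag disc with boundary $Z$, and suppose $Z$ is full in $D$. Replace the star $L*(w*Z)$ by $L*D$. This does not change the PL type. The result is a union of two flag complexes along $L*Z$, which is full in both, so it is flag.

Start with the suspension of $C*C'$. Apply this operation at the two poles, to obtain $(D(\cF)*C')\cup(C*D'(\cF))$. The centres in this sphere are pairwise non-adjacent, and their stars cover it. Their links are $C_{F_i}*C'$ and $C*C'_{F_j}$. Applying the operation at each centre, with the discs $D'(\cX_i)$ and $D(\cX_j)$, gives $T$.
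\end{proof}

The vertices of $T$ are the corners $V\sqcup V'$, the midpoints, and the following centres:
\begin{itemize}
\item a \emph{lower centre} $(F_i,Q)$ in $D'(\cX_i)$ for each tile $Q$ of $\cX_i$;
\item an \emph{upper centre} $(P,F_j)$ in $D(\cX_j)$ for each tile $P$ of $\cX_j$.
\end{itemize}
The corners span the complete bipartite graph $V*V'$. No two centres are adjacent. The corners adjacent to a centre $(P,Q)$ are those of $P$ in $V$ and those of $Q$ in $V'$. If $t$ is the midpoint of a segment $ab$, then the link of $t$ is a suspension with poles $a,b$, because this holds in each join in \eqref{T} that contains $t$.

Let $S_\gamma$ be the set of lower centres. Let $S_\beta$ consist of the lower centres $(F_i,X_i)$ and the upper centres $(P,F_j)$ with $P\ne X_j$. Complements of these sets are taken in the set of all centres.

\begin{lem}\label{links}
Let $\varepsilon,\delta\in\{+,-\}$ and let $S$ be a set of centres. Let $L$ be the full subcomplex of $T$ spanned by $V^\varepsilon$, $V'^\delta$, $S$ and an arbitrary set of midpoints.
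\begin{enumerate}
\item If $S$ is $S_\gamma$ or its complement, then $L$ is acyclic.
\item If $S$ is $S_\beta$ or its complement, then either $L$ is acyclic, or its only non-zero reduced homology group is $\HH_1(L)\cong\Z/p$. The second case occurs for $(\varepsilon,\delta,S)=(-,+,S_\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each midpoint, exactly one of the two poles of its link lies in $L$. Its link in $L$ is therefore a cone. So we can delete the midpoints one at a time without changing the homotopy type. What remains is the connected graph $V^\varepsilon*V'^\delta$, with a cone attached along a complete bipartite subgraph for each centre in $S$.

Put $U^\varepsilon=\widetilde\HH_0(V^\varepsilon)$ and $U^\varepsilon(P)=\widetilde\HH_0(P\cap V^\varepsilon)$. Then $\HH_2(L)$ and $\HH_1(L)$ are the kernel and cokernel of the sum of inclusions
\begin{equation}\label{map}
\bigoplus_{(P,Q)\in S}U^\varepsilon(P)\otimes U^\delta(Q)\longrightarrow U^\varepsilon\otimes U^\delta ,
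\end{equation}
and there is no other reduced homology. Each diagonal of a dissection $\cP$ has exactly one endpoint in $V^\varepsilon$. Induction on the number of diagonals gives
\begin{equation}\label{sum}
U^\varepsilon=\bigoplus_{P\in\cP}U^\varepsilon(P).
\end{equation}
Applying \eqref{sum} in both tensor factors proves (1).

For (2), exchanging primed and unprimed objects exchanges $S_\beta$ with its complement. So we may assume $S=S_\beta$. The groups $U^\pm(F_i)$ and $U^\pm(X_i)$ are infinite cyclic, with generators
\[
f_i^+=u_{i+1}-u_i,\qquad f_i^-=v_i-c,\qquad
x_i^+=u_{n_i+1}-u_0=\sum_{j\le n_i}f_j^+,\qquad x_i^-=f_i^-.
\]
Let $\pi_j\colon U^\varepsilon\to U^\varepsilon(X_j)$ be the projection given by \eqref{sum} for $\cX_j$. It is induced by sending each corner cut off by a side of $X_j$ to the endpoint of that side of the same sign. Thus $u_l\mapsto u_0$ for $l\le j$, and $u_l\mapsto u_{n_j+1}$ otherwise. Likewise $v_l\mapsto v_j$ for $l\le n_j$, and $v_l\mapsto c$ otherwise. Writing $[\,\cdot\,]$ for the indicator of a condition, we get
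\[
\pi_j(f_i^+)=[i=j]\,x_j^+,\qquad \pi_j(f_i^-)=[i\le n_j]\,x_j^-.
\]

The summands of \eqref{map} that come from upper centres map isomorphically onto $\bigoplus_j\ker\pi_j\otimes f_j^\delta$. After dividing by them, the source has basis $f_i^\varepsilon\otimes x_i^\delta$ and the target has basis $x_j^\varepsilon\otimes f_j^\delta$. The matrix of the induced map has entries $a_{ij}^\varepsilon b_{ij}^\delta$, where
\[
a^+_{ij}=b^-_{ij}=[i=j],\qquad a^-_{ij}=[i\le n_j],\qquad b^+_{ij}=[j\le n_i].
\]
Since $i\le n_i$, this is the identity matrix unless $(\varepsilon,\delta)=(-,+)$. In that case it is
\[
\begin{pmatrix}1&\mathbf 1^{\mathsf T}\\ \mathbf 1&I_m\end{pmatrix},
\]
where $\mathbf 1$ is a column of $m$ ones. This matrix is injective, with cokernel $\Z/(m-1)=\Z/p$.
\end{proof}

\subsection{The height functions}
Let $W$ be the right-angled Coxeter group of $T$. Let $\Sigma_p$ be its Davis complex, the CAT(0) cube complex with vertex set $W$ and vertex links $T$ \cite{Davis}. The finite-index subgroup $G_p=[W,W]$ acts freely and preserves orientation. So $M_p=G_p\backslash\Sigma_p$ is a closed orientable aspherical PL $5$-manifold. Like every PL $5$-manifold, it is smoothable.

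Colour the vertices of $T$ as follows. Use one colour for $V$, one for $V'$, one for all centres, and a separate colour for each midpoint. Adjacent vertices then have different colours.

Fix a symbol $\phi\in\{\beta,\gamma\}$. Put $\sigma(x)=1$ if $x$ is a midpoint or lies in $V^+\cup V'^+\cup S_\phi$, and put $\sigma(x)=-1$ otherwise. Let $W$ act on the real affine space with one coordinate for each colour, where a generator $x$ acts on the coordinate of its own colour by $y\mapsto\sigma(x)-y$. Let $h_\phi(w)$ be the sum of the coordinates of $w\cdot0$. Then
\[
h_\phi(wx)-h_\phi(w)=\sigma(x)\,(-1)^{e},
\]
where $e$ is the number of letters in a word for $w$ that have the colour of $x$.

It follows that $h_\phi$ extends affinely over cubes to a Morse function on $\Sigma_p$. Its ascending and descending links are complexes as in Lemma \ref{links}, with $S$ equal to $S_\phi$ or its complement. Every such complex occurs as an ascending link.

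The group $G_p$ acts on the affine space by translations. So there is a homomorphism $\phi\colon G_p\to\Z$ with $h_\phi(gw)=\phi(g)+h_\phi(w)$. This defines $\beta$ and $\gamma$. By (M) and Lemma \ref{links},
\begin{equation}\label{kernels}
\ker\gamma\text{ is of type }\FP,\qquad \ker\beta\text{ is finitely generated and of type }\FP(\Z[1/p]).
\end{equation}

For vertices $x,y$ of the same colour we have $\phi((xy)^2)=2(\sigma(x)-\sigma(y))$. For $x\in V^+$ and $y\in V^-$, the pair $(\beta,\gamma)$ takes the value $(4,4)$ on $(xy)^2$. For lower centres $x\in S_\beta$ and $y\notin S_\beta$, it takes the value $(4,0)$. Hence $\beta$ and $\gamma$ are linearly independent.

\section{A polynomial for each finite cover}

Let $A$ be a free abelian group of finite rank and let $\eta\in\Hom(A,\R)$. Let $\Delta=\sum c_a a$ be a non-zero element of the group ring of $A$ over a domain. Write $\nu_\eta(\Delta)$ for the minimum of $\eta$ on $\supp\Delta$, and $w_\eta(\Delta)$ for the maximum minus the minimum. Write $\ini_\eta\Delta$ for the sum of the terms at which the minimum is attained. On products, $\nu_\eta$ and $w_\eta$ are additive and $\ini_\eta$ is multiplicative.

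Let $\kappa$ be the total number of cubes of $M_p$, of all dimensions.

\begin{prop}\label{poly}
Let $H\le G_p$ have finite index $d$, and put $A=\HH_1(H;\Z)/\mathrm{torsion}$. There is a non-zero $\Delta=\sum c_aa\in\Z[A]$ with the following properties.
\begin{enumerate}
\item[(a)] If $k$ is a field and $\rho\colon A\to k^\times$ satisfies $\rho(\Delta)=0$, then $\HH_*(H;k_\rho)\ne0$.
\item[(b)] Both $\ini_\gamma\Delta$ and $\ini_\beta\Delta$ are single terms. The first has coefficient $\pm1$. The coefficient of the second is divisible by no prime other than $p$.
\item[(c)] $w_\gamma(\Delta)\le\kappa d$.
\item[(d)] If $\beta(a)<\nu_\beta(\Delta)+d$, then $p$ divides $c_a$.
\end{enumerate}
In particular, $\Delta$ has at least two terms.
\end{prop}

\begin{proof}
We recall the description of torsion by minors \cite[\S2]{Turaev}. Consider a finite free chain complex with bases $B_i$. A \emph{system of minors} is a choice of subsets $E_i\subseteq B_i$ such that, for every $i$, the submatrix of $\partial_i$ with columns $E_i$ and rows $B_{i-1}\smallsetminus E_{i-1}$ is square. Let $\mu_i$ be its determinant. Over a field, the complex is acyclic if and only if some system has all $\mu_i\ne0$. In that case the torsion
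\[
\tau=\prod_{i\text{ odd}}\mu_i\Big/\prod_{i\text{ even}}\mu_i
\]
is independent, up to sign, of the choice of such a system.

Put $\Lambda=\Z[A]$ and $\cC=\Lambda\otimes_{\Z H}C_*(\Sigma_p)$. Representatives of the $\kappa d$ orbits of cubes form a basis of $\cC$. Changing the representatives multiplies each minor by a unit $\pm a$, which affects none of the assertions.

\emph{Step 1: adapted bases.}
Fix $\phi\in\{\beta,\gamma\}$. Every cube $Q$ has a unique lowest vertex for $h_\phi$, whose height we denote by $h_\phi(Q)$. Choose one vertex in each $H$-orbit, and use as a basis the cubes whose lowest vertex is a chosen one.

Extend scalars along the injection $\iota\colon\Lambda\to\Lambda[s^{\pm1}]$, $a\mapsto as^{\phi(a)}$. Then replace each basis cube $Q$ by $s^{-h_\phi(Q)}Q$. A facet $gQ'$ of $Q$, where $Q'$ is a basis cube, now contributes $\pm g\,s^{h_\phi(gQ')-h_\phi(Q)}$ to the boundary matrix. If the facet contains the lowest vertex of $Q$, then the exponent is $0$ and $g=1$. Otherwise the exponent is $1$. So the differential takes the form
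\begin{equation}\label{pencil}
\partial^{(0)}+s\,\partial^{(1)},
\end{equation}
where $\partial^{(0)}$ has entries in $\Z$ and $\partial^{(1)}$ has entries in $\Lambda$.

The integral complex with differential $\partial^{(0)}$ is the direct sum of the augmented chain complexes of the ascending links of the chosen vertices, shifted up by one degree. By Lemma \ref{links}, it is acyclic if $\phi=\gamma$. If $\phi=\beta$, its homology is $(\Z/p)^{d'}$, concentrated in degree $2$. Here $d'\ge d$, since a $G_p$-orbit of vertices splits into $d$ orbits of $H$.

\emph{Step 2: definition of $\Delta$, and proof of (a)--(c).}
Let $\ell$ be a prime, with $\ell\ne p$ if $\phi=\beta$. Then $\partial^{(0)}$ is acyclic modulo $\ell$. Choose a system of minors of $\partial^{(0)}$ that are all non-zero modulo $\ell$, and let $\mu_i\in\Lambda$ be the corresponding minors of $\cC$. By \eqref{pencil}, $\ini_\phi\mu_i$ is an integer prime to $\ell$, and $w_\phi(\mu_i)\le|E_i|$.

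In particular, $\cC$ is acyclic over the fraction field $\Q(A)$ of $\Lambda$. Write its torsion as $\Delta/\Delta'$ in lowest terms in the unique factorisation domain $\Lambda$. For every system of non-zero minors, both $\Delta$ and $\Delta'$ divide $\prod_i\mu_i$. The systems just constructed therefore give (b) and (c), for $\Delta'$ as well as for $\Delta$.

If $\HH_*(H;k_\rho)=0$, then some system has $\rho(\mu_i)\neq0$ for all $i$. Hence $\rho(\Delta)\ne0$. This proves (a).

\emph{Step 3: proof of (d).}
Let a bar denote reduction modulo $p$. The system chosen for $\phi=\gamma$ and $\ell=p$ shows that $\bar\Delta$ and $\bar\Delta'$ are non-zero, and that $\cC$ is acyclic over $\F_p(A)$ with torsion $\bar\Delta/\bar\Delta'$.

Now use the basis and the map $\iota$ for $\phi=\beta$. For $\F=\Q$ or $\F_p$, regard \eqref{pencil} as a complex $\cC^\F$ over the discrete valuation ring $\F(A)[s]_{(s)}$. It is acyclic over the fraction field. By Smith normal form, the $s$-adic order of its torsion is $\sum_i(-1)^i\operatorname{length}\HH_i(\cC^\F)$. The rescaling of the basis in Step 1 multiplies the torsion by $s^e$, for an integer $e$ that does not depend on $\F$.

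The complex $\cC^\Q$ is acyclic modulo $s$, and hence acyclic. Therefore
\[
e+\nu_\beta(\Delta)-\nu_\beta(\Delta')=0 .
\]
Modulo $s$, the complex $\cC^{\F_p}$ has homology of dimension $d'$ in degrees $2$ and $3$, and no other homology. Each non-zero cyclic summand of $\HH_i(\cC^{\F_p})$ contributes one dimension modulo $s$ in each of the degrees $i$ and $i+1$. So only $\HH_2(\cC^{\F_p})$ is non-zero, and its length is at least $d'$. Therefore
\[
e+\nu_\beta(\bar\Delta)-\nu_\beta(\bar\Delta')\ge d .
\]
Subtracting, and using $\nu_\beta(\bar\Delta')\ge\nu_\beta(\Delta')$, we obtain $\nu_\beta(\bar\Delta)\ge\nu_\beta(\Delta)+d$. This is (d).

Finally, $\Delta$ has a coefficient $\pm1$ by (b) and a non-zero coefficient divisible by $p$ by (d). So it has at least two terms.
\end{proof}

\section{Valuations}

An \emph{$R$-valued field} will mean an algebraically closed field $k$ of characteristic zero with a surjective valuation $v\colon k^\times\to\R$ whose valuation ring $\cO$ is an $R$-algebra.

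\begin{lem}\label{field}
If $p$ is mixed for $R$ and $\lambda\ge0$, then there is an $R$-valued field whose valuation restricts to $\lambda\ord_p$ on $\Q^\times$.
\end{lem}

\begin{proof}
The multiplicative set $\{p^j(1+px): j\ge0,\ x\in R\}$ does not contain $0$. Dividing by a prime ideal disjoint from this set gives a domain in which $p$ is a non-zero non-unit. This domain lies in a valuation ring $O$ in which $p$ is still a non-unit.

Divide $O$ by the prime ideal $\bigcap_jp^jO$, and localise at the radical of $(p)$. The result is an $R$-algebra and a valuation ring of rank one, in which $p$ is a non-zero non-unit. Its fraction field $k_0$ has characteristic zero, and its valuation can be normalised to extend $\ord_p$. Multiply this valuation by $\lambda$. Extend it to the fraction field of the group algebra $k_0[\R]$ by $v(\sum c_rt^r)=\min_r(v(c_r)+r)$, and then extend it to an algebraic closure.
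\end{proof}

\begin{lem}\label{obstruction}
Let $L$ be a normal subgroup of $H$ with $H/L$ abelian, and suppose $L$ is of type $\FP(R)$. Let $(k,v)$ be an $R$-valued field. If $\rho\colon H\to k^\times$ is a character such that $v\circ\rho$ vanishes on $L$ but not on $H$, then $\HH_*(H;k_\rho)=0$.
\end{lem}

\begin{proof}
We have $\rho(L)\subseteq\cO^\times$, and $L$ is of type $\FP(\cO)$. Valuation rings are coherent, so each $\HH_j(L;\cO_\rho)$ is a finitely generated $\cO$-module.

Choose $g\in H$ with $v(\rho(g))\ne0$. Conjugation by $g$ preserves $\rho|_L$, so it induces an automorphism $\theta$ of $\HH_j(L;\cO_\rho)$. The eigenvalues of $\theta$ on $\HH_j(L;k_\rho)=k\otimes_\cO\HH_j(L;\cO_\rho)$ are units of $\cO$. The action of $g$ on this vector space is $\rho(g)^{\pm1}\theta$, where the sign depends on conventions. So $g-1$ acts invertibly.

Since $H/L$ is abelian, $g-1$ is then an automorphism of the $H/L$-module $\HH_j(L;k_\rho)$ that induces zero on the homology of $H/L$. Hence $\HH_i(H/L;\HH_j(L;k_\rho))=0$ for all $i,j$. The Lyndon--Hochschild--Serre spectral sequence finishes the proof.
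\end{proof}

Fix $p$. Let $\Delta=\sum c_aa\in\Z[A]$ and $\lambda\ge0$. Call $\xi\in\Hom(A,\R)$ a \emph{$\lambda$-tie} for $\Delta$ if the minimum of $\lambda\ord_p(c_a)+\xi(a)$ over $\supp\Delta$ is attained at least twice. Kapranov's theorem \cite[Theorem 3.1.3]{MS} gives the following.

\begin{itemize}
\item[(K)] If $\xi$ is a $\lambda$-tie for $\Delta$ and $(k,v)$ is as in Lemma \ref{field}, then there is $\rho\colon A\to k^\times$ with $v\circ\rho=\xi$ and $\rho(\Delta)=0$.
\end{itemize}

Suppose that $\Delta$ has at least two terms and that $\ini_\eta\Delta$ is a single term, supported at $a_0$. Define
\begin{equation}\label{last}
r(\Delta;\xi,\eta)=\max_{a\in\supp\Delta\smallsetminus\{a_0\}}\frac{\xi(a_0)-\xi(a)}{\eta(a)-\eta(a_0)} .
\end{equation}
Then $a_0$ minimises $\xi+r\eta$ on $\supp\Delta$ exactly when $r\ge r(\Delta;\xi,\eta)$. The next lemma produces ties for two polynomials at once.

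\begin{lem}\label{collision}
Let $\Delta_1\in\Z[A_1]$ be given by Proposition \ref{poly} for a subgroup of index $d_1$ in $G_p$. Let $\eta_1$ be a positive multiple of $\beta$. Let $\Delta_2\in\Z[A_2]$ have at least two terms, and suppose that $\ini_{\eta_2}\Delta_2$ is a single term with coefficient prime to $p$. Let $\xi_i\in\Hom(A_i,\R)$, and put $r_0=r(\Delta_2;\xi_2,\eta_2)$.

Suppose that some minimiser $b$ of $\xi_1+r_0\eta_1$ on $\supp\Delta_1$ satisfies $\beta(b)<\nu_\beta(\Delta_1)+d_1$. Then there are $\lambda\ge0$ and $r\in\R$ such that $\xi_i+r\eta_i$ is a $\lambda$-tie for $\Delta_i$, for both $i=1,2$.
\end{lem}

\begin{proof}
Write $\Delta_2=\sum c_aa$, and let $a_0$ be the support of $\ini_{\eta_2}\Delta_2$. For $\lambda\ge0$ put
\[
r_\lambda=\max_{a\in\supp\Delta_2\smallsetminus\{a_0\}}\frac{\xi_2(a_0)-\xi_2(a)-\lambda\ord_p(c_a)}{\eta_2(a)-\eta_2(a_0)} .
\]
This is continuous in $\lambda$, agrees with $r_0$ at $\lambda=0$, and satisfies $r_\lambda\le r_0$. Since $\ord_p(c_{a_0})=0$, the homomorphism $\xi_2+r_\lambda\eta_2$ is a $\lambda$-tie for $\Delta_2$.

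Suppose that $\xi_1+r_\lambda\eta_1$ is not a $\lambda$-tie for $\Delta_1$ for any $\lambda\ge0$. Then the relevant minimum is always attained at a unique point. By continuity this point does not depend on $\lambda$, so it is $b$.

By Proposition \ref{poly}(d), the coefficient of $b$ is divisible by $p$. By parts (b) and (d), some $b'\in\supp\Delta_1$ has coefficient $\pm1$, and $\eta_1(b')>\eta_1(b)$. Comparing $b$ with $b'$ gives
\[
\lambda\le\xi_1(b')-\xi_1(b)+r_\lambda\bigl(\eta_1(b')-\eta_1(b)\bigr)
\le\xi_1(b')-\xi_1(b)+r_0\bigl(\eta_1(b')-\eta_1(b)\bigr).
\]
This fails for large $\lambda$.
\end{proof}

\section{The counterexamples}

\subsection{An auxiliary graph manifold}
The following lemma is needed only for case (II) of Theorem \ref{B}.

\begin{lem}\label{graph}
There is a closed orientable non-positively curved $3$-manifold $Y$, with $\pi_1Y$ virtually RFRS, and there are homomorphisms $\alpha_1,\alpha_2\colon\pi_1Y\to\Z$, such that every finite-index subgroup $H\le\pi_1Y$ has the following properties.
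\begin{enumerate}
\item[(a)] If $x,y\in\R$ and $xy\ne0$, then $\HH_*(H;\widehat{\Z H}^{x\alpha_1+y\alpha_2})=0$.
\item[(b)] There are $z_1,z_2\in H$ with $\alpha_i(z_j)\ne0$ if and only if $i=j$, and with the following property. If $k$ is algebraically closed and $\rho\colon H\to k^\times$ is trivial on $z_1$ or on $z_2$, then $\HH_*(H;k_\rho)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a torus with two holes. Choose $g\colon B\to S^1$ that maps each boundary circle diffeomorphically, and use it to identify $\partial B$ with $S^1\times\{0,1\}$. Glue $S^1\times B$ to $B\times S^1$ along their common boundary $S^1\times S^1\times\{0,1\}$. This gives a closed orientable manifold $Y$. The maps $1\times g$ and $g\times1$ combine to a map $Y\to S^1\times S^1$, which defines $(\alpha_1,\alpha_2)$.

Give $B$ a non-positively curved metric that is a flat cylinder near each boundary circle, with $g$ isometric on these circles. The product metrics then make $Y$ non-positively curved. So $\pi_1Y$ is virtually RFRS by \cite[Theorem 1.1]{Liu}.

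The cover corresponding to $H$ is a union of blocks $B'\times S^1$, with $\chi(B')<0$, glued along tori. On the circle fibre of each block, exactly one of $\alpha_1,\alpha_2$ is non-zero. So if $xy\neq0$, each block group and each torus group has a central element $z$ for which $z-1$ is invertible in the Novikov ring. The blocks and tori are therefore Novikov-acyclic, and Mayer--Vietoris gives (a).

Let $z_j$ be the fibre of a block, chosen so that $\alpha_j(z_j)\ne0$. Suppose that $\rho(z_1)=1$, and put $\rho_u=\rho\cdot u^{\alpha_2}$ for $u\in k^\times$. For all but finitely many $u$, the character $\rho_u$ is non-trivial on every gluing torus. For such $u$, the group $\HH_*(H;k_{\rho_u})$ is the direct sum of the homologies of the blocks. The block with fibre $z_1$ contributes $\HH_*(B';k_{\rho_u})\otimes\HH_*(S^1;k)$, which is non-zero because $\chi(B')\ne0$. Non-acyclicity is a Zariski-closed condition on $u$, so it also holds at $u=1$. The argument for $z_2$ is the same.
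\end{proof}

\subsection{The groups}
We define a product $G$ and a homomorphism $f$ in each case of Theorem \ref{B}, and put $K=\ker f$.

\smallskip
\noindent\textbf{Case (I).} Choose RFRS subgroups of finite index $J_1\le G_p$ and $J_2\le G_q$. Put $G=J_1\times J_2$ and
\[
f(g_1,g_2)=\beta(g_1)+\beta(g_2)\in\Z,
\]
where each factor carries its own homomorphism $\beta$.

\smallskip
\noindent\textbf{Case (II).} Choose RFRS subgroups of finite index $J_1=J_2\le G_p$ and $J_3\le\pi_1Y$. Put $G=J_1\times J_2\times J_3$ and $N=2\kappa+1$. Define $f=(f_1,f_2)\colon G\to\Z^2$ by
\begin{align*}
f_1(g_1,g_2,g_3)&=N\beta(g_1)+\gamma(g_2)+\alpha_1(g_3),\\
f_2(g_1,g_2,g_3)&=\gamma(g_1)+N\beta(g_2)+\alpha_2(g_3).
\end{align*}
Each $f(J_i)$ has finite index in $\Z^2$, since the pairs $\beta,\gamma$ and $\alpha_1,\alpha_2$ are linearly independent.

\smallskip
In both cases $G$ is RFRS and CAT(0). It is the fundamental group of a closed orientable aspherical smooth manifold, of dimension $10$ in case (I) and $13$ in case (II).

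\begin{lem}\label{manifold}
$K$ is the fundamental group of a closed orientable aspherical smooth manifold, of dimension $9$ in case \textup{(I)} and $11$ in case \textup{(II)}.
\end{lem}

\begin{proof}
It suffices to show that $K$ is finitely presented and of type $\FP$. We can then apply (F) once in case (I). In case (II) we apply it twice, the intermediate kernel being of the form $K\rtimes\Z$.

In case (I), use the sum of the two height functions $h_\beta$ on $\Sigma_p\times\Sigma_q$. Each ascending or descending link is a join of two connected complexes, so it is simply connected. By Lemma \ref{links}, the reduced homology of the first complex is killed by $p$ and that of the second is killed by $q$. The join is therefore acyclic by the K\"unneth formula. Now apply (M).

In case (II), $K$ projects onto a finite-index subgroup of each $J_i\times J_j$ with $i\ne j$. A subgroup of a product of finitely presented groups with this property is finitely presented \cite[Theorem A]{BHMS}.

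For type $\FP$, let $\chi=xf_1+yf_2$ be non-zero. We claim that the integral Novikov homology of $\chi|_{J_i}$ vanishes for some $i$. If $x=0$, take $i=1$, and if $y=0$, take $i=2$. In these cases the restriction is a non-zero multiple of $\gamma$, so \eqref{kernels} and (N) apply. If $xy\ne0$, take $i=3$ and use Lemma \ref{graph}(a).

A chain contraction over the Novikov ring of $J_i$ is also one over the larger ring $\widehat{\Z G}^\chi$. So $\HH_*(J_i;\widehat{\Z G}^\chi)=0$. Since $J_i$ is normal in $G$, it follows that $\HH_*(G;\widehat{\Z G}^\chi)=0$. By (N), $K$ is of type $\FP$.
\end{proof}

\begin{lem}\label{acyclic}
For every algebraically closed field $k$ there is a character $\rho\colon K\to k^\times$ with $\HH_*(K;k_\rho)=0$.
\end{lem}

\begin{proof}
Let $l\in\{2,3\}$ be the number of factors of $G$. In the algebraic torus $\Hom(\HH_1(J_i;\Z)/\mathrm{torsion},k^\times)$, let $Z_i$ be the Zariski-closed set of characters with non-zero homology. Each $J_i$ maps onto $\Z$ with kernel of type $\FP$: use a multiple of $\gamma$ or of $\alpha_1+\alpha_2$. By the Wang sequence, all but finitely many characters that factor through this map lie outside $Z_i$. So $Z_i$ is a proper subset.

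By the K\"unneth formula, the corresponding set for $G$ is $Z=\prod Z_i$, which has codimension at least $l$. The subtorus $\mathbb S=\Hom(G/K,k^\times)$ has dimension $l-1$. Hence some coset $\rho\,\mathbb S$ is disjoint from $Z$.

By Shapiro's lemma, $\HH_*(K;k_\rho)=\HH_*(G;k_\rho\otimes k[G/K])$. This is the homology of a finite free complex over the Laurent polynomial ring $k[G/K]$. By the choice of $\rho$, that complex is acyclic modulo every maximal ideal. So it is acyclic, by Nakayama's lemma.
\end{proof}

\subsection{Virtual characters}
The next lemma lets us extend virtual characters of $K$ to virtual characters of $G$. In case (II) it is the standard commutator argument for subdirect products, as in \cite{BHMS}.

\begin{lem}\label{extend}
If $K_0\le K$ has finite index, then there are finite-index subgroups $H_i\le J_i$ with $[H_i,H_i]\le[K_0,K_0]$.
\end{lem}

\begin{proof}
In case (I), the group $K\cap J_i=\ker(\beta|_{J_i})$ is finitely generated by \eqref{kernels}. So it has a characteristic subgroup $N_i$ of finite index that is contained in $K_0$. Choose $t=(t_1,t_2)\in K_0$ with $\beta(t_1)=-\beta(t_2)\ne0$. Then $H_i=N_i\langle t_i\rangle$ has finite index in $J_i$. It has the same commutator subgroup as $N_i\langle t\rangle\le K_0$.

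In case (II), for $j\ne i$ let $H_{ij}$ be the projection of $K_0\cap(J_i\times J_j)$ to $J_i$. It has finite index in $J_i$, because $f(J_j)$ has finite index in $\Z^2$. Put $H_i=\bigcap_{j\ne i}H_{ij}$. For $g,g'\in H_1$, the group $K_0$ contains elements of the form $(g,*,1)$ and $(g',1,*)$. Their commutator is $([g,g'],1,1)$. The other two factors are treated in the same way.
\end{proof}

\begin{prop}\label{bad}
Let $R$ be as in the relevant case of Theorem \ref{B}. Let $H=\prod H_i$, where each $H_i\le J_i$ has finite index, and let $\xi\in\Hom(H,\R)$. There are an $R$-valued field $(k,v)$ and a character $\rho\colon H\to k^\times$ such that $\HH_*(H;k_\rho)\ne0$ and $v\circ\rho$ agrees with $\xi$ or with $-\xi$ on $H\cap K$.
\end{prop}

\begin{proof}
Write $\xi_i=\xi|_{H_i}$. For $i=1,2$, let $\Delta_i$ and $d_i$ be the polynomial and the index attached to $H_i$ in Proposition \ref{poly}.

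\emph{Case (I).} Both primes are mixed for $R$. So after exchanging the two factors, and with them $p$ and $q$, we may assume that
\[
r(\Delta_1;\xi_1,\beta)\le r_0:=r(\Delta_2;\xi_2,\beta).
\]
Then the support of $\ini_\beta\Delta_1$ minimises $\xi_1+r_0\beta$ on $\supp\Delta_1$. The coefficient of $\ini_\beta\Delta_2$ is, up to sign, a power of $q$, so it is prime to $p$. Lemma \ref{collision} therefore applies with $\eta_1=\eta_2=\beta$, and gives $\lambda$ and $r$.

Take $(k,v)$ from Lemma \ref{field} for this $\lambda$. By (K) and Proposition \ref{poly}(a), there are characters $\rho_i\colon H_i\to k^\times$ with non-zero homology and with $v\circ\rho_i=\xi_i+r\beta$. Their product $\rho$ has non-zero homology by the K\"unneth formula, and $v\circ\rho=\xi+rf$.

\emph{Case (II).} Let $z_1,z_2\in H_3$ be as in Lemma \ref{graph}(b). After adding a linear combination of $f_1$ and $f_2$ to $\xi$, we may assume that $\xi_3(z_1)=\xi_3(z_2)=0$. The situation is symmetric in the indices $1$ and $2$, so we may also assume that
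\[
w_{\xi_1}(\Delta_1)/d_1\le w_{\xi_2}(\Delta_2)/d_2 .
\]
Let $a_0$ be the support of $\ini_\gamma\Delta_2$. Replacing $\xi$ by $-\xi$ preserves both assumptions. So by \eqref{last} we may assume further that
\[
r_0:=r(\Delta_2;\xi_2,\gamma)=\max_{a\in\supp\Delta_2\smallsetminus\{a_0\}}\frac{|\xi_2(a)-\xi_2(a_0)|}{\gamma(a)-\gamma(a_0)}\ \ge0 .
\]
By Proposition \ref{poly}(c), we have $w_{\xi_2}(\Delta_2)\le2r_0w_\gamma(\Delta_2)\le2r_0\kappa d_2$. Hence
\[
w_{\xi_1}(\Delta_1)\le2r_0\kappa d_1 .
\]

We now check the hypothesis of Lemma \ref{collision} for $\eta_1=N\beta$ and $\eta_2=\gamma$. Let $b_0$ be the support of $\ini_\beta\Delta_1$. If $r_0=0$, then $\xi_1$ is constant on $\supp\Delta_1$, and we take $b=b_0$. If $r_0>0$, let $b$ be any minimiser of $\xi_1+r_0N\beta$ on $\supp\Delta_1$. Then
\[
r_0N\bigl(\beta(b)-\beta(b_0)\bigr)\le\xi_1(b_0)-\xi_1(b)\le2r_0\kappa d_1 .
\]
Since $N>2\kappa$, this gives $\beta(b)<\nu_\beta(\Delta_1)+d_1$, as required.

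As in case (I), we obtain $r\in\R$, an $R$-valued field $(k,v)$, and characters $\rho_1,\rho_2$ with non-zero homology such that
\[
v\circ\rho_1=\xi_1+rN\beta,\qquad v\circ\rho_2=\xi_2+r\gamma .
\]
The homomorphism $\xi_3+r\alpha_1$ kills $z_2$, and its image in $\R$ is free abelian. Lifting that image along $v$ gives a character $\rho_3$ with $v\circ\rho_3=\xi_3+r\alpha_1$ and $\rho_3(z_2)=1$. It has non-zero homology by Lemma \ref{graph}(b). The product $\rho$ of $\rho_1,\rho_2,\rho_3$ then has non-zero homology, and $v\circ\rho=\xi+rf_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Multiply the manifold of Lemma \ref{manifold} by enough closed orientable surfaces of genus two to reach dimension $n$. The fundamental group is $\Gamma=K\times\Theta$, where $\Theta$ is a possibly empty product of surface groups. In particular $\chi(\Theta)\ne0$, and $\Gamma$ is RFRS.

By Lemma \ref{acyclic} and the K\"unneth formula, $\Gamma$ has a character with vanishing homology over every algebraically closed field. By (U), $\Gamma$ is $L^2$-acyclic over all fields.

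Suppose that $\Gamma_0\le\Gamma$ has finite index and that $\psi\colon\Gamma_0\to\Z$ is an epimorphism with kernel of type $\FP(R)$. Put $K_0=K\cap\Gamma_0$ and $\Theta_0=\Theta\cap\Gamma_0$. Let $H=\prod H_i$ be given by Lemma \ref{extend}, and put
\[
E=H\times\Theta_0,\qquad \Gamma_1=(H\cap K_0)\times\Theta_0,\qquad L=\Gamma_1\cap\ker\psi .
\]
The group $\Gamma_1$ has finite index in $\Gamma_0$. So $L$ is of type $\FP(R)$, and $\psi|_{\Gamma_1}\ne0$. By the choice of $H$ we have $[E,E]\le L$. Thus $L$ is normal in $E$ with abelian quotient, and $\psi|_{\Gamma_1}$ extends to a homomorphism $\xi\colon E\to\R$.

Apply Proposition \ref{bad} to $\xi|_H$. After replacing $\psi$ and $\xi$ by their negatives if necessary, we obtain an $R$-valued field $(k,v)$ and a character $\rho$ of $H$ with non-zero homology such that $v\circ\rho=\xi$ on $H\cap K$. Extend $\rho$ to $E$ by any character of $\Theta_0$ that lifts $\xi|_{\Theta_0}$ along $v$. Since $\chi(\Theta_0)\ne0$, every character of $\Theta_0$ has non-zero homology. Hence $\HH_*(E;k_\rho)\ne0$.

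On the other hand, $v\circ\rho$ agrees with $\psi$ on $\Gamma_1$. It therefore vanishes on $L$ but not on $E$. Lemma \ref{obstruction} gives $\HH_*(E;k_\rho)=0$, a contradiction.
\end{proof}

\begin{rmk}
The examples in case (I) also violate a local-to-global principle. Consider the homomorphism $K\to\Z$ given by $(g_1,g_2)\mapsto\gamma(g_1)$. Its kernel has $\ker(\beta|_{J_2})$ as a normal subgroup, with quotient of type $\FP$. By \eqref{kernels}, this kernel is of type $\FP(\Z[1/q])$. In the same way, $(g_1,g_2)\mapsto\gamma(g_2)$ has kernel of type $\FP(\Z[1/p])$. So $K$ is $\FP(\Z_{(\ell)})$-fibred for every prime $\ell$, but it is not virtually $\FP(\Z)$-fibred.
\end{rmk}

\end{document}
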